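\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On the Hilbert basis theorem in nonarchimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hilbert basis theorem fails for uniform Banach rings. Over every algebraically closed nonarchimedean field $K$, we construct a stably uniform principal ideal domain $A$ which has all residue fields equal to $K$ and has the strong Nullstellensatz property of Kedlaya and Mikami, but for which $A\langle T\rangle$ is not noetherian. The same construction gives a strongly noetherian ring over which a weighted Tate algebra is not noetherian. By contrast, the Jacobson property and the expected bounds on Krull dimension hold for all noetherian Banach Tate rings.
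\end{abstract}

\maketitle

Coherent sheaves on adic spaces are usually studied over rings $A$ that are \emph{strongly noetherian}, meaning that every Tate algebra $A\langle T_1,\dots,T_d\rangle$ is noetherian. For lack of a Hilbert basis theorem, this condition has to be verified separately for each class of examples. Kedlaya did so for the coordinate rings of Fargues--Fontaine curves, and raised the question of how general a basis theorem one can expect \cite[Introduction and \S3]{noeth}.

Some hypothesis is necessary, since Fujiwara, Gabber and Kato \cite[\S 8.3]{fgk} give a Banach ring $A$ which is a field but for which $A\langle T\rangle$ is not noetherian (see also \cite[Remark~2.17]{banach-field}). That field is not uniform, however, and so is unlike the rings that occur in practice. The rings attached to Fargues--Fontaine curves are stably uniform principal ideal domains. Kedlaya and Mikami \cite{km} showed that they also have the \emph{strong Nullstellensatz property}: their residue fields at maximal ideals are nonarchimedean fields, and for every rational localization $A\to B$ and maximal ideal $\frakm$ of $B$, the map $A/(\frakm\cap A)\to B/\frakm$ is finite. They proved moreover that this property always passes to Tate algebras. For a noetherian ring with this property, it follows that every \emph{maximal} ideal of $A\langle T_1,\dots,T_d\rangle$ is finitely generated.

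Our main result (Theorem~\ref{T:main}) is that all of these hypotheses together do not give a basis theorem. Over any algebraically closed nonarchimedean field $K$, for instance $\CC_p$, there is a stably uniform principal ideal domain $A$, with the strong Nullstellensatz property and with all residue fields equal to $K$, such that $A\langle T\rangle$ is not noetherian. In fact a rational localization of $A$ has infinitely many idempotents.

In Berkovich's setting one needs all weighted Tate algebras $A\{T_1/s_1,\dots,T_d/s_d\}$ to be noetherian; such rings are called \emph{really strongly noetherian} in \cite[\S8]{reified}. Our second result (Theorem~\ref{T:weighted}) is that this condition is strictly stronger than Huber's, again among stably uniform principal ideal domains with the strong Nullstellensatz property. In particular, the passage from radius $1$ to arbitrary radii discussed in \cite[Remark~4.11]{noeth} cannot be made formally. On the positive side, we show without any Nullstellensatz hypothesis that a noetherian Banach Tate ring is Jacobson, and that its dimension is at most that of any dense noetherian subring (Theorem~\ref{T:dimension}). This gives the expected dimension theory for all strongly noetherian rings (Corollary~\ref{C:dimension}).

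The examples come from towers of discs with holes. Each step of the tower adds a component to the preimage of the outer circle, and removes further discs so that no function acquires infinitely many zeros. The new components converge to one point, and the main task is to show that no nonzero function vanishes there. We do this by arranging, in effect, that this point has positive harmonic measure. The principle that sufficiently small holes preserve the identity theorem comes from the work of Motzkin, Robba and Escassut on analytic elements (see \cite{escassut}). Here the coordinate changes at every step, and this is what allows one level set to have infinitely many components.

All rings are commutative. We write $\calM(A)$ for the Gelfand spectrum of a Banach ring $A$, and $\calH(x)$ for the completed residue field at $x\in\calM(A)$. Rational localizations are defined by inequalities $|f_i|\leq|g|$, without real weights. Throughout, $K$ is an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, with residue field $k$. Thus $k$ is infinite, and $|K^\times|$ is divisible and dense in the positive reals. We write $\Aff$ for the Berkovich affine line over $K$ with coordinate $z$, and $\eta_t$ for the Gauss point of the disc $|z|\leq t$.

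\section{Limits of affinoid domains in the line}

\begin{remark}\label{R:line}
We use the following standard facts about $\Aff$ (see \cite[\S4.2]{berkovich} and \cite[Chapter~2]{fvdp}). The space $\Aff$ is uniquely path connected. A connected affinoid domain $Y\subset\Aff$ is a closed disc minus finitely many disjoint open discs, its \emph{holes}; we allow arbitrary positive radii. We always give $\calO(Y)$ the supremum norm $|\cdot|_Y$.
\begin{enumerate}
\item[(a)] Rational functions without poles on $Y$ are dense in $\calO(Y)$. The norm is attained at the boundary point of the closed disc or of a hole.
\item[(b)] A nonzero element of $\calO(Y)$ vanishes at finitely many points, all of them $K$-points. The domain $Y$ has a $K$-point unless it is a single point of type 3.
\item[(c)] If $D\subset Y$ is an open disc with boundary point $p$ and $g\in\calO(Y)$, then $|g|\leq|g(p)|$ on $D$, with equality if $g$ has no zero in $D$.
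\item[(d)] (Mittag-Leffler decomposition.) Every $h\in\calO(Y)$ is a sum $\sum_D h_D$, where $D$ runs over the components of $\PP^1\setminus Y$, and $h_D$ is analytic and bounded by $|h|_Y$ on $\PP^1\setminus D$.
\item[(e)] If $p\in Y$ is of type 3 and $|f(p)|\leq|g(p)|\neq0$, then $|f|\leq|g|$ near $p$. Indeed, near $p$ each nonzero rational function has the absolute value of a monomial $c(z-b)^j$, where $b$ is a center for $p$. Two such monomials with the same absolute value at $p$ have the same exponent.
\end{enumerate}
\end{remark}

The next lemma is a form of van der Put's vanishing theorem for bounded functions \cite{vdp}.

\begin{lemma}\label{L:split}
Let $U,V\subset\Aff$ be affinoid domains and put $W=U\cap V$. Then every $h\in\calO(W)$ can be written as $u+v$ with $u\in\calO(U)$, $v\in\calO(V)$ and $|u|_U,|v|_V\leq|h|_W$.
\end{lemma}
\begin{proof}
By Remark~\ref{R:line}(d), we may assume that $h$ is supported on one component $W_0$ of $W$, and that $h|_{W_0}$ extends with the same bound to a function $\tilde h$ on $\PP^1\setminus D$, for some component $D$ of $\PP^1\setminus W_0$. Let $p\in W_0$ be the boundary point of $D$, and let $U_0,V_0$ be the components of $U,V$ containing $W_0$. An intersection of path connected subsets of $\Aff$ is path connected, so $U_0\cap V_0=W_0$. Any two paths from $p$ into $D$ share an initial segment, so $U_0$ and $V_0$ cannot both meet $D$. By symmetry we may assume that $U_0\cap D=\emptyset$.

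Let $G$ be the component of $U\cup(V\setminus V_0)$ containing $U_0$. Near $p$ it coincides with $U_0$, so $G\cap D=\emptyset$. The set $G\cap V_0$ is connected and lies in $W$, so it equals $W_0$. Put $u=\tilde h$ on $U\cap G$ and $v=-\tilde h$ on $(V\setminus V_0)\cap G$, and extend both by zero. Then $u+v$ equals $h$ on $W_0$ and vanishes on the other components of $W$.
\end{proof}

\begin{definition}
Let $(Y_i)$ be a cofiltered system of affinoid domains in $\Aff$, whose transition maps are arbitrary morphisms over $K$. Its \emph{limit algebra} is the separated completion $A$ of $\varinjlim\calO(Y_i)$ for the seminorm $\|g\|=\lim_i|g|_{Y_i}$. This is a uniform Banach $K$-algebra with $\calM(A)=\varprojlim Y_i$.
\end{definition}

\begin{lemma}\label{L:stably uniform}
Let $A$ be the limit algebra of $(Y_i)$, and let $f\in\calO(Y_{i_0})$. Then $A\langle f\rangle$ and $A\langle 1/f\rangle$ are isomorphic to the limit algebras of the systems $Y_i\cap\{|f|\leq1\}$ and $Y_i\cap\{|f|\geq1\}$, respectively. Consequently, $A$ is stably uniform.
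\end{lemma}
\begin{proof}
Let $Y=Y_i$ lie over $Y_{i_0}$, and for $\tau>0$ put $U_\tau=Y\cap\{|f|\leq\tau\}$ and $V_\tau=Y\cap\{|f|\geq\tau\}$. The two localizations of $A$ are the completed colimits of the rings
\[
\calO(U_1)=\calO(Y)\langle T\rangle/(T-f),\qquad \calO(V_1)=\calO(Y)\langle T\rangle/(1-fT),
\]
taken with their quotient norms. It thus suffices to bound each quotient norm by $c$ times the supremum norm, where $c=\max\{1,|f|_{Y_{i_0}}\}$ is independent of $i$.

Let $\tau>1$ and $h\in\calO(U_\tau)$. Split $h/f=u+v$ on $U_\tau\cap V_\tau$ as in Lemma~\ref{L:split}. The functions $h-fu$ on $U_\tau$ and $fv$ on $V_\tau$ glue to some $a\in\calO(Y)$, and
\[
h=a+fu,\qquad |a|_Y\leq c|h|_{U_\tau},\qquad |u|_{U_\tau}\leq\tau^{-1}|h|_{U_\tau}.
\]
By iteration, $h=\sum_{j\geq0}a_jf^j$ on $U_1$ with $|a_j|_Y\leq c\tau^{-j}|h|_{U_\tau}$. For $h\in\calO(Y)$ we may let $\tau\to1$. This gives the bound on a dense subring of $\calO(U_1)$, and hence on all of it.

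Now let $\tau<1$ and $h\in\calO(V_\tau)$, and split $fh=u+v$. The functions $u$ on $U_\tau$ and $fh-v$ on $V_\tau$ glue to some $a\in\calO(Y)$, and
\[
h=(a+v)/f,\qquad |a|_Y\leq c|h|_{V_\tau},\qquad |v|_{V_\tau}\leq\tau|h|_{V_\tau}.
\]
We conclude in the same way, using that $\calO(Y)[1/f]$ has dense image in $\calO(V_1)$.

Finally, every rational localization is a composite of localizations of these two kinds, and each of these is unchanged by a small perturbation of $f$. Hence every rational localization of $A$ is again a limit algebra, and so is uniform.
\end{proof}

We will also need the usual stability properties of operators that are bounded below.

\begin{lemma}\label{L:perturb}
Let $A$ be a Banach ring. Suppose that $g\in A$ and $\delta>0$ satisfy $\|gh\|\geq\delta\|h\|$ for all $h\in A$, and let $g'\in A$ satisfy $\|g-g'\|\leq\delta/4$.
\begin{enumerate}
\item[(a)] If $g'$ is a unit, then so is $g$.
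\item[(b)] If $A$ is a Banach $K$-algebra and $\dim_K A/g'A<\infty$, then $\dim_K A/gA<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|g'h\|\geq\delta\|h\|$ for all $h$. In (a), this gives $\|(g-g')/g'\|\leq1/4$, so $g/g'$ is a unit.

In (b), it shows that $g'A$ is closed. A finite-dimensional normed space has bases that are arbitrarily close to orthogonal, so $A\to A/g'A$ has a linear section of norm at most $2$. Let $F$ be its image. Every $x\in A$ has the form $g'h+v$ with $v\in F$, $\|v\|\leq2\|x\|$ and $\|h\|\leq2\|x\|/\delta$. Then $\|x-gh-v\|\leq\|x\|/2$, and iteration gives $A=gA+F$.
\end{proof}

\section{A family of principal ideal domains}

\begin{definition}\label{D:tower}
Let $r>0$. A \emph{tower of radius $r$} is a sequence of morphisms $\varphi_n\colon Y_{n+1}\to Y_n$, for $n\geq0$, of the following form. Each $Y_n$ is a closed disc $|z|\leq r_n$ minus finitely many holes, all of which lie in a disc $|z|\leq t_n$ with $t_n<r_n$; we require $r_0=r$. To pass from $Y_n$ to $Y_{n+1}$, choose:
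\begin{itemize}
\item $\rho_n,\sigma_n\in|K^\times|$ with $t_n<\rho_n<\sigma_n<r_n$;
\item a positive integer $N_n$ which is nonzero in $k$;
\item $a_n,b_{n,1},\dots,b_{n,N_n}\in K$ of absolute value $\sigma_n$, at mutual distance $\sigma_n$.
\end{itemize}
Then put $t_{n+1}=\sigma_n$, $r_{n+1}=\sigma_n(r_n/\sigma_n)^{1/N_n}$, and
\[
\varphi_n(z)=\frac{z}{1-z/a_n}\prod_{i=1}^{N_n}\Bigl(1-\frac{z}{b_{n,i}}\Bigr),\qquad
Y_{n+1}=\varphi_n^{-1}(Y_n)\setminus\bigcup_{i=1}^{N_n}\{|z-b_{n,i}|<\rho_n\}.
\]
Lemma~\ref{L:geometry}(a) shows that $Y_{n+1}$ has the required shape. Write
\[
\delta_n=\log\frac{\sigma_n}{\rho_n},\qquad \epsilon_n=\log\frac{r_n}{\sigma_n},\qquad
\theta_n=N_0\cdots N_{n-1}\log\frac{r_n}{\rho_n},\qquad \kappa_n=\frac1{N_n}+\frac{2\epsilon_n}{\delta_n}.
\]
We impose the two conditions
\[
\lim_{n\to\infty}\theta_n=0,\qquad \sum_{n=0}^\infty\kappa_n<\infty.
\]
Towers of every radius exist: start with the full disc, and at each step choose first $\rho_n$ close to $r_n$, then $\sigma_n$ much closer, and then $N_n$ large.
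\end{definition}

Define the circles
\[
C_n=\{|z|=r_n\}\subset Y_n,\qquad E_n=\{|z-a_n|=\sigma_n^2/r_n\}\subset Y_{n+1}.
\]
If $r\in|K^\times|$, then all of their radii lie in $|K^\times|$. If $r\notin|K^\times|$, then none does, and each of these circles is a single point of type 3.

\begin{lemma}\label{L:geometry}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $\varphi_n$ is an isometric automorphism of the disc $|z|<\sigma_n$ fixing $0$, and $Y_{n+1}\to Y_n$ is an isomorphism over $Y_n\cap\{|z|<\rho_n\}$. The domain $Y_{n+1}$ is the disc $|z|\leq r_{n+1}$ minus the holes of $Y_n$, transported by this automorphism, and the \emph{new holes} $|z-b_{n,i}|<\rho_n$ and $|z-a_n|<\sigma_n^2/r_n$.
\item[(b)] The boundary point of each new hole maps to $\eta_{\rho_n}$ or $\eta_{r_n}$, and $\varphi_n(\eta_{\sigma_n})=\eta_{\sigma_n}$.
\item[(c)] For $m\geq n$, the map $Y_m\to Y_n$ sends the annulus $\rho_m\leq|z|\leq r_m$ into the annulus $\max\{\rho_n,e^{-\theta_m}r_n\}\leq|z|\leq r_n$. It sends the points $\eta_t$ of the first annulus to points of the same form, and it sends $\eta_{r_m}$ to $\eta_{r_n}$.
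\item[(d)] We have $\varphi_n^{-1}(C_n)=C_{n+1}\sqcup E_n$, and $E_n\to C_n$ is an isomorphism. If $r\in|K^\times|$, then over each residue disc of $C_n$ lie $N_n$ residue discs of $C_{n+1}$, each mapping isomorphically onto it.
\end{enumerate}
\end{lemma}
\begin{proof}
We read off the behavior of $\varphi_n$ from its factorization. For $b\in\{0,b_{n,1},\dots,b_{n,N_n}\}$, we have $|\varphi_n|=|z-b|$ on the disc $|z-b|<\sigma_n$, which is therefore mapped isometrically onto $|z|<\sigma_n$. On the disc $|z-a_n|<\sigma_n$ we have $|\varphi_n|=\sigma_n^2/|z-a_n|$, so this disc is mapped isomorphically onto $\{|z|>\sigma_n\}\cup\{\infty\}$. On the rest of the circle $|z|=\sigma_n$ we have $|\varphi_n|=\sigma_n$. Finally, for $|z|>\sigma_n$ we have $\varphi_n=cz^{N_n}(1+h)$ with $|c|=\sigma_n^{1-N_n}$ and $|h|<1$, so that
\[
|\varphi_n|>\sigma_n,\qquad \log(r_n/|\varphi_n|)=N_n\log(r_{n+1}/|z|).
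\]
All the assertions follow. For the last one, note that in suitable coordinates $C_{n+1}\to C_n$ reduces to the $N_n$-th power map of $\mathbb{G}_{m,k}$, which is \'etale.
\end{proof}

By Lemma~\ref{L:geometry}(a), we may regard $E_j$ as a subset of $Y_n$ for every $n>j$. When $r\in|K^\times|$, a $K$-point of $C_0$ has more and more preimages as we go up the tower. We remedy this by removing residue discs.

\begin{definition}\label{D:algebra}
Suppose first that $r\in|K^\times|$. Let $\Lambda=\bigsqcup_{n\geq0}\Lambda_n$ with each $\Lambda_n$ countably infinite. Choose distinct residue discs $D_{0,\lambda}\subset C_0$ for $\lambda\in\Lambda$, and inductively choose a residue disc $D_{n+1,\lambda}\subset C_{n+1}$ over $D_{n,\lambda}$. In $C_n$ we \emph{retain} the discs $D_{n,\lambda}$ for $\lambda\in\Lambda$. In $E_n$ we retain the preimages of the discs $D_{n,\lambda}$ for $\lambda\in\Lambda_n$. All other residue discs of $C_n$ and $E_n$ are \emph{discarded}. If $r\notin|K^\times|$, nothing is discarded.

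A \emph{model of level $n$} is an affinoid domain obtained from $Y_n$ by removing finitely many discarded discs of $C_n,E_0,\dots,E_{n-1}$. Let $Y_n^*$ be the intersection of all models of level $n$. The preimage of a discarded disc under $\varphi_n$ is a finite union of discarded discs, so the models of all levels form a cofiltered system. The \emph{algebra of the tower} is the limit algebra $A$ of this system.
\end{definition}

For the rest of this section, fix a tower and let $A$ be its algebra. Let $R$ be the colimit of the rings $\calO(Y)$ over all models $Y$, let $z_n\in R$ be the coordinate of $Y_n$, and put
\[
X=\calM(A)=\varprojlim Y_n^*,\qquad Z_n=\{x\in X:|z_n(x)|\geq\rho_n\},\qquad \xi=(\eta_{r_n})_n\in X.
\]
By Lemma~\ref{L:geometry}(c), the sets $Z_n$ decrease, and their intersection consists of the points whose image in every $Y_n$ lies in $C_n$. By Lemma~\ref{L:geometry}(a), we may identify $X\setminus Z_n$ with $Y_n^*\cap\{|z|<\rho_n\}$. In this way the boundary point of each hole of $Y_n$ becomes a point of $X$. Let $S$ be the set of all these points, for all $n$, together with $\xi$. Similarly, let $y_n\in X$ be the point $\eta_{\sigma_n}$ of $Y_{n+1}$.

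\begin{lemma}\label{L:boundary}
The set $S\setminus\{\xi\}$ is a sequence converging to $\xi$, and so is $(y_n)$. For $g\in A$ we have $\|g\|=\max_{s\in S}|g(s)|$. For every model $Y$, the map $\calO(Y)\to A$ is isometric.
\end{lemma}
\begin{proof}
Each step of the tower adds finitely many points to $S$. By Lemma~\ref{L:geometry}(b,c), the points added at step $m$ and the point $y_m$ map in $Y_n$, for $n\leq m$, to points $\eta_t$ with $e^{-\theta_m}r_n\leq t\leq r_n$. This proves the convergence. The boundary point of a discarded disc is already a boundary point of $Y_n$. By Remark~\ref{R:line}(a), the norm on every model is therefore attained on the image of $S$, which gives the other two assertions.
\end{proof}

\begin{lemma}\label{L:finite}
For every nonzero $g\in R$, we have $\dim_KR/gR<\infty$. For every $K$-point $x$ of $X$, there exists $m$ such that $\dim_KR/(z_m-z_m(x))R=1$.
\end{lemma}
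\begin{proof}
Let $y$ be a $K$-point of $Y_n^*$. For $l\geq n$, let $F_l(y)$ be the part of the fiber of $Y_l\to Y_n$ over $y$ which lies in $Y_l^*$, viewed as a finite $K$-scheme. We claim that $F_{l+1}(y)\to F_l(y)$ is an isomorphism for large $l$.

If $y\notin C_n$, then $F_l(y)\subset\{|z|<\rho_l\}$ for large $l$ by Lemma~\ref{L:geometry}(c), and Lemma~\ref{L:geometry}(a) applies. Otherwise $y\in D_{n,\lambda}$ for some $\lambda$, which belongs to a unique $\Lambda_j$. By Lemma~\ref{L:geometry}(d), $F_l(y)$ then consists of one reduced point in $D_{l,\lambda}$, together with one reduced point in $E_j$ if $n\leq j<l$. This proves the claim.

Now let $g\neq0$ be a function on a model of level $n$. After shrinking the model, we may assume that its finitely many zeros lie in $Y_n^*$. For every sufficiently small model $Y$ of level $l$,
\[
\dim_K\calO(Y)/(g)=\sum_y\operatorname{ord}_y(g)\operatorname{length}F_l(y).
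\]
This is bounded independently of $l$, and the same bound holds for the colimit $R/gR$.

Finally, let $x=(x_n)$ be a $K$-point of $X$, and choose $m$ so that $F_l(x_0)\cong F_m(x_0)$ for all $l\geq m$. Then $F_l(x_m)$ is one reduced point for all $l\geq m$. Hence $R/(z_m-z_m(x))R$ has dimension at most $1$, and evaluation at $x$ shows that it is nonzero.
\end{proof}

The next lemma is an analogue of the two-constants theorem of complex analysis.

\begin{lemma}\label{L:two constants}
Let $g\in A$ satisfy $\|g\|\leq1$. Then for every $n$,
\[
|g(y_{n+1})|\geq|g(y_n)|^{1+\kappa_n}.
\]
Moreover, there is a constant $c_n>0$ such that $|g(s)|\geq|g(y_n)|^{c_n}$ whenever $s$ is the boundary point of a new hole of $Y_{n+1}$.
\end{lemma}
\begin{proof}
The constant $c_n$ below will not depend on $g$. By continuity, we may therefore assume that $g$ is a nonzero rational function without poles on a model $Y$ of level $m\geq n+2$. Put $v=-\log|g|$, so that $v\geq0$ on $Y$. In $Y$, the points $y_n$ and $y_{n+1}$ are $\eta_{\sigma_n}$ and $\eta_{\sigma_{n+1}}$. By Lemma~\ref{L:geometry}(a), the parts of $Y_m$ and $Y_{n+1}$ inside $|z|<\sigma_{n+1}$ are identified by an isometry. Hence the following segments starting at $y_n$ are skeleta of open annuli contained in $Y$:
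\begin{itemize}
\item one segment to $y_{n+1}$, of length $\ell=\log(\sigma_{n+1}/\sigma_n)<\epsilon_n/N_n$;
\item one segment to the hole around $a_n$, of length $\epsilon_n$;
\item $N_n$ segments to the holes around the $b_{n,i}$, and one segment to $\eta_{\rho_n}$, all of length $\delta_n$.
\end{itemize}
Let $p_j$ and $\ell_j$ denote their endpoints and lengths.

Every other direction at $y_n$ is an open disc contained in $Y$, so the outgoing slope of $v$ in that direction is nonnegative. The outgoing slopes of $v$ at $y_n$ add up to $0$, because the divisor of $g$ on $\PP^1$ has degree $0$. Hence the initial slopes along the listed segments have sum at most $0$. Since $g$ has no poles on the annuli, $v$ is concave along each segment, and so
\[
\sum_j\frac{v(p_j)-v(y_n)}{\ell_j}\leq0.
\]
As all $v(p_j)$ are nonnegative, it follows that $v(p_i)\leq v(y_n)\sum_j\ell_i/\ell_j$ for each $i$. This gives the second assertion. For $p_i=y_{n+1}$, the factor is
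\[
1+\frac{\ell}{\epsilon_n}+\frac{(N_n+1)\ell}{\delta_n}\leq1+\frac1{N_n}+\frac{2\epsilon_n}{\delta_n}=1+\kappa_n.\qedhere
\]
\end{proof}

By a \emph{chart} we will mean a connected affinoid domain $P\subset\Aff$, not reduced to a point, equipped with compatible morphisms to all models. A chart gives a bounded homomorphism $A\to\calO(P)$. Put
\[
\Omega=\bigcup_n(X\setminus Z_n)\setminus\bigcup_jE_j.
\]
Any two points of $\Omega$ lie in a common chart. Indeed, take $Y_n\cap\{|z|\leq t\}$ with $n$ large and $t$ slightly less than $\rho_n$, and for each $j<n$ slightly enlarge the hole bounded by $E_j$ so that it contains $E_j$.

\begin{lemma}\label{L:bounded below}
Let $g\in A$ be nonzero. Then every zero of $g$ in $\Omega$ is a $K$-point, and $g$ has no zero in $S$. In particular, there exists $\delta>0$ such that $\|gh\|\geq\delta\|h\|$ for all $h\in A$.
\end{lemma}
\begin{proof}
We may assume that $\|g\|\leq1$. By Lemma~\ref{L:boundary}, $g$ is nonzero at some point of $S\setminus\{\xi\}$. That point is in the closure of $\Omega$, so $g$ is nonzero somewhere on $\Omega$. Applying Remark~\ref{R:line}(b) to charts gives the first assertion. In particular, $g$ is nonzero at every $y_n$ and at the boundary points of the holes of $Y_0$.

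By Lemma~\ref{L:two constants}, $g$ is then nonzero at every point of $S\setminus\{\xi\}$. The same lemma gives
\[
|g(\xi)|=\lim_{n\to\infty}|g(y_n)|\geq|g(y_0)|^{\prod_n(1+\kappa_n)}>0,
\]
where the product is finite because $\sum\kappa_n<\infty$. Since $S$ is compact, $\delta=\min_{s\in S}|g(s)|$ is positive, and it has the required property by Lemma~\ref{L:boundary}.
\end{proof}

\begin{theorem}\label{T:PID}
The algebra $A$ of any tower is a stably uniform principal ideal domain, and $A/\frakm=K$ for every maximal ideal $\frakm$.
\end{theorem}
\begin{proof}
Stable uniformity is Lemma~\ref{L:stably uniform}. By Lemma~\ref{L:bounded below}, $A$ is a domain whose principal ideals are closed. For nonzero $g'\in R$, the space $R/g'R$ is finite-dimensional by Lemma~\ref{L:finite}. It has dense image in the Banach space $A/g'A$, and so surjects onto it. Since $R$ is dense in $A$, Lemmas~\ref{L:bounded below} and~\ref{L:perturb}(b) now show that $\dim_KA/gA<\infty$ for every nonzero $g\in A$. Hence $A$ is noetherian.

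The ring $A$ is not a field, because $X$ has $K$-points and $z_0\notin K$. Every maximal ideal $\frakm$ thus has finite codimension, and so is the kernel of a $K$-point $x$ of $X$. For $m$ as in Lemma~\ref{L:finite}, the ideal $(z_m-z_m(x))A$ lies in $\frakm$ and has codimension at most $1$, so it equals $\frakm$. A noetherian domain whose maximal ideals are principal is a principal ideal domain.
\end{proof}

\section{Failure of the Hilbert basis theorem}

We keep the notation of the previous section.

\begin{lemma}\label{L:irrational}
Suppose that $r\notin|K^\times|$. Put $w_m=z_m/\beta_m$, where $\beta_m\in K$ and $|\beta_m|=\rho_m$.
\begin{enumerate}
\item[(a)] The sets $Z_m$ form a basis of neighborhoods of $\xi$. If $f,g\in A$ satisfy $|f(\xi)|\leq|g(\xi)|\neq0$, then $|f|\leq|g|$ on $Z_m$ for large $m$.
\item[(b)] The ring $A\langle1/w_m\rangle$, whose spectrum is $Z_m$, is the algebra of a tower of radius $r_{m+1}\notin|K^\times|$.
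\item[(c)] The ring $A\langle w_m\rangle$ is the ring of functions on an affinoid domain in $\Aff$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $Z_m$ are decreasing compact neighborhoods of $\xi$. Their intersection is $\{\xi\}$, because each $C_n$ is a point. For the rest of (a), approximate $f$ and $g$ to within $|g(\xi)|/2$ by functions on some $Y_n$, and apply Remark~\ref{R:line}(e).

For (b) and (c) we use Lemma~\ref{L:stably uniform}. The preimage in $Y_{m+1}$ of $\{|z|\geq\rho_m\}\subset Y_m$ is $Y_{m+1}\setminus\{|z|<\rho_m\}$. This domain and its preimages form a tower with the maps $\varphi_{m+1},\varphi_{m+2},\dots$, which proves (b). By Lemma~\ref{L:geometry}(c), the preimage of $Y_m\cap\{|z|\leq\rho_m\}$ in $Y_l$ lies in $|z|<\rho_l$ for large $l$. The system of these preimages is therefore eventually constant, which proves (c).
\end{proof}

\begin{lemma}\label{L:Nullstellensatz}
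Let $A$ be the algebra of a tower of any radius, and let $A\to B$ be a rational localization. Then $B/\frakm=K$ for every maximal ideal $\frakm$ of $B$. In particular, $A$ has the strong Nullstellensatz property.
\end{lemma}
\begin{proof}
Let $\calM(B)\subset X$ be defined by $|f_i|\leq|g|$, where the $f_i$ and $g$ generate the unit ideal. Choose $x\in\calM(B)$ with kernel $\frakm$. It suffices to find a $K$-point $x'\in\calM(B)$ at which every element of $\frakm$ vanishes. We may assume that $x$ is not itself a $K$-point.

Suppose that $x$ lies in a chart $P$. The inequalities $|f_i|\leq|g|$ define an affinoid domain in $P$; let $P'$ be its component containing $x$, so that we have a map $B\to\calO(P')$. By Remark~\ref{R:line}(e), $P'$ is not a single point of type 3. By Remark~\ref{R:line}(b), $\frakm$ maps to zero in $\calO(P')$, and we may take for $x'$ any $K$-point of $P'$.

If $r\notin|K^\times|$, every point except $\xi$ lies in a chart $Y_n\cap\{|z|\leq t\}$ with $t$ slightly less than $\rho_n$. If $x=\xi$, then Lemma~\ref{L:irrational}(a,b) gives a map $B\to A\langle1/w_m\rangle$ for large $m$. The target is the algebra of a tower, so evaluation at $\xi$ is injective on it by Lemma~\ref{L:bounded below}. Thus $\frakm$ maps to zero, and we may take for $x'$ any $K$-point of $Z_m$.

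Now let $r\in|K^\times|$. The closed subdiscs of a retained disc of $E_j$ are charts. So are the closed subdiscs of $D_{0,\lambda}$, by means of the isomorphisms $D_{n,\lambda}\cong D_{0,\lambda}$. The only points left to consider are $\xi$ and the Gauss points of the circles $E_j$. In either case, $x$ is the boundary point of infinitely many retained discs, compatibly at all levels. For any $K$-point $x'$ of such a disc, Remark~\ref{R:line}(c) gives $|h(x')|\leq|h(x)|$ for all $h\in R$, and hence for all $h\in A$. Choose $g'\in R$ with $\|g-g'\|<|g(x)|$, and choose the disc to contain no zero of $g'$. Then $|g(x')|=|g(x)|$. It follows that $x'\in\calM(B)$, and that $|h(x')|\leq|h(x)|$ for $h\in A[1/g]$. By density this inequality holds on $B$, so $\frakm$ vanishes at $x'$.
\end{proof}

\begin{lemma}\label{L:idempotents}
Let $A\to B$ be a bounded homomorphism of Banach rings. Suppose that the image of $\calM(B)$ in $X$ lies in $\{|z_0|=r\}$ and meets every $E_n$. Then $B$ has infinitely many idempotents, and so is not noetherian.
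\end{lemma}
\begin{proof}
By Lemma~\ref{L:geometry}(a,d), the preimage of $C_0$ in $Y_{n+1}$ is the disjoint union of the compact sets $E_0,\dots,E_n,C_{n+1}$. The preimages of the $E_n$ in $\calM(B)$ are therefore pairwise disjoint, nonempty, open and closed. By the Shilov idempotent theorem \cite[Proposition~2.6.4]{kl}, each of them is the support of an idempotent of $B$.
\end{proof}

\begin{theorem}[Failure of the Hilbert basis theorem]\label{T:main}
For every algebraically closed nonarchimedean field $K$, there exists a Banach $K$-algebra $A$ with the following properties.
\begin{enumerate}
\item[(a)] The ring $A$ is a principal ideal domain. It is stably uniform, and hence sheafy.
\item[(b)] Every maximal ideal of every rational localization of $A$ has residue field $K$. In particular, $A$ has the strong Nullstellensatz property.
\item[(c)] For some $f\in A$, the rational localization $A\langle1/f\rangle$ has infinitely many idempotents. In particular, $A\langle T\rangle$ is not noetherian.
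\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be the algebra of a tower of radius $1$. Then (a) follows from Theorem~\ref{T:PID} and the sheafiness of stably uniform rings \cite{bv}, and (b) is Lemma~\ref{L:Nullstellensatz}. The spectrum of $A\langle1/z_0\rangle$ is $\{|z_0|=1\}\subset X$, which contains the Gauss point of every $E_n$. Hence (c) follows from Lemma~\ref{L:idempotents}, as $A\langle1/z_0\rangle$ is a quotient of $A\langle T\rangle$.
\end{proof}

\begin{remark}
Passing to a completed algebraic closure gives a counterexample over any nonarchimedean field. In characteristic $0$ the ring $A$ is also excellent, being a Dedekind domain.

The failure of the noetherian property cannot be seen at closed points. By \cite[Theorem~2.6]{km}, every maximal ideal of $A\langle T_1,\dots,T_d\rangle$ contains a prime element $t$ of $A$. The quotient by $t$ is $K\langle T_1,\dots,T_d\rangle$, so every maximal ideal is generated by $d+1$ elements.
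\end{remark}

\section{Weighted Tate algebras}

When the radius of the tower is not in $|K^\times|$, the locus $|z_0|=r$ is no longer a rational subspace. We now show that the algebra of the tower is then strongly noetherian. The proof of the next lemma is Kiehl's glueing argument (compare \cite[\S9.4.3]{bgr} and \cite[\S2.7]{kl}).

\begin{lemma}\label{L:glue}
Let $Q_1\to Q_{12}\leftarrow Q_2$ be flat contractive homomorphisms of noetherian Banach $K$-algebras. Suppose that $Q_1$ has dense image in $Q_{12}$, and that $Q_1\oplus Q_2\to Q_{12}$ is surjective. Then $Q=Q_1\times_{Q_{12}}Q_2$ is noetherian.
\end{lemma}
\begin{proof}
Let $I$ be an ideal of $Q$, and choose $h_1,\dots,h_q\in I$ generating both $IQ_1$ and $IQ_2$. For $*\in\{1,2,12\}$, let $M_*\subset Q_*^q$ be the module of relations among the $h_i$; it is a finite Banach $Q_*$-module. By flatness, each of $M_1$ and $M_2$ generates $M_{12}$ over $Q_{12}$. In particular, $M_1$ has dense image in $M_{12}$.

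We claim that $M_1\oplus M_2\to M_{12}$ is surjective. Choose finitely many generators $e_j$ of $M_2$. By the open mapping theorem, there exists $c>0$ such that every $e\in M_{12}$ has the form $\sum_j(u_j+v_j)e_j$, with $u_j\in Q_1$ and $v_j\in Q_2$ of norm at most $c\|e\|$. Choose $e_j'\in M_1$ with $\|e_j-e_j'\|\leq1/(2c)$ in $M_{12}$. Then
\[
\Bigl\|e-\sum_ju_je_j'-\sum_jv_je_j\Bigr\|\leq\|e\|/2,
\]
and the claim follows by iteration.

Any $h\in I$ is a linear combination of the $h_i$ over $Q_1$, and also over $Q_2$. The two coefficient vectors differ by an element of $M_{12}$. By the claim, we may correct them by relations so that they agree in $Q_{12}^q$. They then define an element of $Q^q$, so the $h_i$ generate $I$.
\end{proof}

\begin{lemma}\label{L:strongly noetherian}
The algebra of a tower of radius $r\notin|K^\times|$ is strongly noetherian.
\end{lemma}
\begin{proof}
We show by induction on $d$, for all such towers at once, that $B=A\langle T_1,\dots,T_d\rangle$ is noetherian. The case $d=0$ is Theorem~\ref{T:PID}. For $d>0$, it suffices to show that $B/fB$ is noetherian for every nonzero $f=\sum_Ic_IT^I\in B$.

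By Lemma~\ref{L:bounded below}, $f$ has nonzero image in $\calH(\xi)\langle T_1,\dots,T_d\rangle$. After a substitution $T_i\mapsto T_i+T_d^{e_i}$ for $i<d$, we may assume that this image is $T_d$-distinguished of some degree $e$ \cite[\S5.2.4]{bgr}. Let $c$ be the coefficient of the monomial $T_d^e$. Then $|c_I(\xi)|\leq|c(\xi)|\neq0$ for all $I$, and the inequality is strict for every other monomial of degree at least $e$ in $T_d$. Only finitely many $c_I$ have norm at least $|c(\xi)|/2$. By Lemma~\ref{L:irrational}(a), we may therefore choose $m$ so that $|c|>|c(\xi)|/2$ on $Z_m$ and all of these inequalities hold throughout $Z_m$.

Put $w=w_m$, $A_1=A\langle1/w\rangle$, $A_2=A\langle w\rangle$ and $A_{12}=A\langle w,1/w\rangle$, each with its spectral norm. For $*\in\{1,2,12\}$, put $B_*=A_*\langle T_1,\dots,T_d\rangle$ and $Q_*=B_*/fB_*$. We check the hypotheses of Lemma~\ref{L:glue}.

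View $f$ as a series in $T_d$ over $A_1\langle T_1,\dots,T_{d-1}\rangle$. By the choice of $m$, its coefficient in degree $e$ is a unit. After division by this unit, the lower coefficients have norm at most $1$ and the higher ones have norm less than $1$. Relative Weierstrass division \cite[Lemma~1.1]{km} then shows that $fB_1$ is closed, and that $Q_1$ is finite free over $A_1\langle T_1,\dots,T_{d-1}\rangle$. By Lemma~\ref{L:irrational}(b) and the induction hypothesis, $Q_1$ is noetherian. By Lemma~\ref{L:irrational}(c), $Q_2$ is an affinoid algebra in Berkovich's sense. Hence $Q_2$ and its rational localization $Q_{12}$ are noetherian, and $Q_2\to Q_{12}$ is flat \cite[\S\S2.1--2.2]{berkovich}.

The ring $B_1$ is uniform, and $U-w$ has Gauss norm at least $1$ at each point of $\calM(B_1)$. Multiplication by $U-w$ on $B_1\langle U\rangle$ is thus bounded below, so $B_{12}=B_1\langle U\rangle/(U-w)$ with no need to take a closure. Since $fB_1$ is closed, it follows that $Q_{12}=Q_1\langle U\rangle/(U-w)$. In particular $Q_1$ has dense image in $Q_{12}$. For any noetherian Banach Tate ring $Q_1$ and any $w\in Q_1$, this quotient is flat over $Q_1$ \cite[Lemma~8.31]{wedhorn}.

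By Lemma~\ref{L:split}, the \v{C}ech sequence for the covering of $Y_l$ by $|w|\geq1$ and $|w|\leq1$ is exact for each $l\geq m$, and preimages can be chosen without increasing norms. This property passes to the completed colimit and then to Tate algebras, so
\[
0\to B\to B_1\oplus B_2\to B_{12}\to0
\]
is exact. The ring $A_{12}$ is the ring of functions on an affinoid domain contained in $\Omega$. It is a finite product of domains, and $c$ is nonzero in each factor by Lemma~\ref{L:bounded below}. Hence $f$ is not a zero divisor in $B_{12}$, and the sequence remains exact modulo $f$. Lemma~\ref{L:glue} now shows that $B/fB$ is noetherian.
\end{proof}

\begin{theorem}\label{T:weighted}
Let $K$ be an algebraically closed nonarchimedean field, and let $s$ be a positive real number not in $|K^\times|$. Then there exists a Banach $K$-algebra $A$ satisfying (a) and (b) of Theorem~\ref{T:main} such that:
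\begin{enumerate}
\item[(i)] $A$ is strongly noetherian;
\item[(ii)] the weighted Tate algebra $A\{T/s\}$ is not noetherian;
\item[(iii)] $A\widehat\otimes_KL$ is not noetherian for any nonarchimedean field $L\supset K$ with $s\in|L^\times|$.
\end{enumerate}
In particular, a strongly noetherian Banach ring need not be really strongly noetherian.
\end{theorem}
\begin{proof}
Let $A$ be the algebra of a tower of radius $r=1/s$. Theorem~\ref{T:PID} and Lemmas~\ref{L:Nullstellensatz} and~\ref{L:strongly noetherian} give (a), (b) and (i). For (ii), apply Lemma~\ref{L:idempotents} to the quotient of $A\{T/s\}$ by the closure of $(1-z_0T)$, whose spectrum is $\{|z_0|=r\}$.

For (iii), choose $\beta\in L$ with $|\beta|=r$. Since $r\notin|K^\times|$, the assignment $z_0\mapsto\beta$ embeds $\calH(\eta_r)$ into $L$. The completed residue field at the point $E_n$ is finite over $\calH(\eta_r)$, because $z_0$ is a nonconstant rational function of $z_{n+1}$. It therefore embeds over $\calH(\eta_r)$ into a finite extension of $L$. Hence Lemma~\ref{L:idempotents} applies to the quotient of $A\widehat\otimes_KL$ by the closure of $(z_0-\beta)$.
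\end{proof}

\section{The Jacobson property and Krull dimension}

A strongly noetherian ring with the strong Nullstellensatz property is Jacobson, by \cite[Proposition~3.3]{lourenco} and \cite[Remark~2.9]{km}. We show here that Lemma~\ref{L:perturb}(a) gives the same conclusion for all noetherian Banach Tate rings, and that it also controls their dimension. Part (a) below adapts the classical observation that elements of the radical of a Banach algebra are topological zero divisors, and may be known to experts.

\begin{theorem}\label{T:dimension}
Let $A$ be a noetherian Banach Tate ring.
\begin{enumerate}
\item[(a)] The ring $A$ is Jacobson.
\item[(b)] If $R$ is a noetherian ring and $R\to A$ is a homomorphism with dense image, then $\dim A\leq\dim R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a topologically nilpotent unit $\varpi$, and choose the norm so that $\|\varpi a\|=\|\varpi\|\|a\|$ for all $a$. All ideals of $A$ are closed, and the open mapping theorem holds over $A$ \cite[Lemma~2.4]{huber}. For every prime $\frakp$, multiplication by a nonzero element of $A/\frakp$ is therefore bounded below. By Lemma~\ref{L:perturb}(a),
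\begin{equation}\label{E:open}
\text{the nonzero nonunits of $A/\frakp$ form an open set.}
\end{equation}
If $g$ lies in the Jacobson radical of $A/\frakp$, then $g-\varpi^n$ is a unit for every $n$, so $g=0$ by \eqref{E:open}. This proves (a).

For (b), write $H^d(g_1,\dots,g_d;A)$ for the top cohomology of the \v{C}ech complex on $g_1,\dots,g_d$; its formation commutes with every base change. Over a noetherian ring, it vanishes if $d$ exceeds the dimension, and it is nonzero if the ring is local and the $g_i$ form a system of parameters \cite[Theorems~6.1.2 and~6.1.4]{bs}. Call $(g_1,\dots,g_d)\in A^d$ \emph{good} if the ideal it generates has a minimal prime $\frakq$ of height $d$. Good tuples exist for every integer $d\leq\dim A$. If a good tuple comes from $R$, then
\[
H^d(g_1,\dots,g_d;R)\otimes_RA_\frakq=H^d(g_1,\dots,g_d;A_\frakq)\neq0,
\]
so $\dim R\geq d$. By symmetry, it thus suffices to show that the last entry of a good tuple can be replaced by an element of the image of $R$.

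Let $J=(g_1,\dots,g_{d-1})$. The nonzero module $H^d(g_1,\dots,g_d;A_\frakq)$ is a quotient of $H^{d-1}(g_1,\dots,g_{d-1};A_\frakq[1/g_d])$. A prime in the support of the latter gives a prime $\frakp$ of $A$, of height at least $d-1$, with $J\subset\frakp\subset\frakq$ and $g_d\notin\frakp$. Since $\dim A_\frakq/JA_\frakq\leq1$, the prime $\frakp$ is minimal over $J$. Choose $c\notin\frakp$ lying in all the other minimal primes of $J$.

Only finitely many height one primes of $A/\frakp$ contain $c$. Their preimages in $A$ are closed and nowhere dense, because an open ideal contains a power of $\varpi$. By \eqref{E:open}, we can choose $g'$ in the image of $R$, close to $g_d$, which is a nonzero nonunit in $A/\frakp$ and lies in none of these primes. Let $\frakq'$ be a minimal prime of $\frakp+(g')$. Then $\frakq'/\frakp$ has height one, so $c\notin\frakq'$. Hence $\frakp$ is the only minimal prime of $J$ contained in $\frakq'$, and so $\frakq'$ is minimal over $J+(g')$. Its height is at least $d$, and is at most $d$ by Krull's theorem. Thus $(g_1,\dots,g_{d-1},g')$ is good.
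\end{proof}

\begin{corollary}\label{C:dimension}
Let $A$ be a nonzero strongly noetherian Banach Tate ring.
\begin{enumerate}
\item[(a)] We have $\dim A\langle T_1,\dots,T_d\rangle=\dim A+d$.
\item[(b)] For every rational localization $A\to A'$, we have $\dim A'\leq\dim A$. For every finite rational covering $\{A\to A_i\}$, we have $\dim A=\max_i\dim A_i$.
\item[(c)] If $B$ is topologically of finite type over $A$ and $\dim B\widehat\otimes_A\calH(x)\leq d$ for all $x\in\calM(A)$, then $\dim B\leq\dim A+d$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds in (a) and (b) follow from Theorem~\ref{T:dimension}(b), with $R=A[T_1,\dots,T_d]$ and $R=A[1/g]$ respectively. For the lower bound in (a), extend a chain of primes $\frakp$ of $A$ to the kernels of the maps to $(A/\frakp)\langle T_1,\dots,T_d\rangle$, and then add the variables one at a time. The lower bound in (b) holds because $A\to\prod_iA_i$ is faithfully flat \cite[Corollary~8.32]{wedhorn}.

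For (c), let $\frakm$ be a maximal ideal of $B$, choose $y\in\calM(B/\frakm)$, and let $x$ be its image in $\calM(A)$. Relative Noether normalization \cite[Theorem~1.5]{km} gives a rational localization $A'$ with $x\in\calM(A')$ such that $B'=B\widehat\otimes_AA'$ is finite over $A'\langle T_1,\dots,T_d\rangle$. The map $B\to B'$ is flat, and the kernel of $y$ in $B'$ lies over $\frakm$. By going down, the height of $\frakm$ is at most $\dim B'$, which is at most $\dim A+d$ by (a) and (b).
\end{proof}

\section{A final remark}

\begin{remark}
In our examples the norm is computed on the convergent sequence $S$, and the construction depends on $S$ being infinite. Kedlaya's proof of the basis theorem in \cite[\S3]{noeth} starts instead from a multiplicative norm and a compatible Euclidean algorithm. We do not know what happens in between. For instance, suppose that a uniform Banach $K$-algebra is a Dedekind domain with all residue fields equal to $K$, and that its Shilov boundary is finite. Must it be strongly noetherian?
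\end{remark}

\end{document}
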